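# When does a preferential attachment tree forget its seed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grow a tree from a seed by attaching each new vertex to an old vertex $v$ with probability proportional to $f(\deg v)$. For affine $f$, different seeds are known to remain distinguishable forever. We prove this for $f(d)=d^\alpha$ for every real $\alpha$, and for every $f(d)=o(d)$. We also show that it fails completely in a window just above linear growth. If $f(d)\asymp d^\alpha\log^\beta(d+1)$, then all seeds are forgotten when $\alpha=1$ and $\beta>1$, and all seeds are distinguishable in every other case.

## 1. Introduction

Let $f:\{1,2,\dots\}\to(0,\infty)$ and put $Z(T)=\sum_{v\in T}f(\deg v)$. Start from a tree $S$ with at least two vertices, the *seed*. Given the current tree $T$, attach a new leaf to $v$ with probability $f(\deg v)/Z(T)$. Let $T_n^S$ be the resulting tree on $n$ vertices, viewed up to isomorphism, and set
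$$\delta_f(S,S')=\lim_{n\to\infty}\mathrm{TV}(T_n^S,T_n^{S'}).$$

**Previous results.** Bubeck, Mossel and Rácz [4] conjectured that for $f(d)=d$ this is a metric on trees with at least three vertices. They separated seeds with different degree profiles. Curien, Duquesne, Kortchemski and Manolescu [5] proved the conjecture. Bubeck, Eldan, Mossel and Rácz [3] treated $f\equiv1$, and Marchand and Manolescu [9] treated affine $f$.

These proofs rely on $Z(T)$ depending only on $|T|$, which fails for non-affine $f$. The case $d^\alpha$ with $0<\alpha<1$ is posed as an open problem in [4], and general $f$ is discussed in [9]. Rácz and Bubeck [12] ask whether the seed has an influence in a natural large class of models, and whether there is a natural model in which it has none. We answer both questions.

**New results.** A *null vector* is a real family $(\gamma_S)$, indexed by the trees of one size $k\ge3$, such that
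$$\Big\|\sum_S\gamma_S\,\mathrm{Law}(T^S_n)\Big\|_{\ell^1}\to0 .$$
We say that $f$ *remembers the seed* if every null vector is zero. In that case even the law of a random seed of given size is identifiable.

It also follows that $\delta_f$ is a metric on trees with at least three vertices. For seeds of equal size this is immediate. If $3\le|S|<|S'|=k$, then the number of leaves of $T_k^S$ is not deterministic, so the laws of $T_k^S$ and $T_k^{S'}$ differ by a nonzero vector.

**Theorem 1.** *The function $f$ remembers the seed in each of the following cases.*

* **(A)** *There is $\lambda>\limsup f(d)/d$ with $\sum_{n\ge1}\prod_{i=1}^n\frac{f(i)}{f(i)+\lambda}=1$.*
* **(B)** *$f(d)\asymp d\log^\beta(d+1)$ with $0\le\beta\le1$.*
* **(C)** *$\sum_{j\ge d}1/f(j)=O(d^{-\varepsilon})$ for some $\varepsilon>0$.*

Condition (A) is the Malthusian condition used for root finding in [2]. It holds for affine $f$. It also holds for every $f(d)=o(d)$, since the series is then finite and continuous for $\lambda>0$ and decreases from $\infty$ to $0$.

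**Theorem 2.** *If $f(d)=d^{1+o(1)}$ and $\sum_d1/f(d)<\infty$, then $\delta_f(S,S')=0$ for all seeds $S,S'$.*

**Corollary.** *Let $f(d)\asymp d^\alpha\log^\beta(d+1)$ with $\alpha,\beta\in\mathbb R$. If $\alpha=1$ and $\beta>1$, then $\delta_f\equiv0$. Otherwise $\delta_f$ is a metric on trees with at least three vertices.*

Memory is therefore not monotone in the strength of reinforcement: $d\log(d+1)$ and $d^{1.01}$ remember every seed, while $d\log^2(d+1)$ forgets every seed. We do not classify all irregular functions $f$, and we obtain no explicit lower bound on $\delta_f$.

**Method.** As in [3, 5, 9], we sum over embeddings of a finite pattern. In cases (A) and (B) we require each vertex of the pattern to have many branches, none of them large. Its first neighbours must then stay leaves for a long time. In the limit, a null vector yields a polynomial identity, which we show is impossible. In case (C), long paths play the same role. Theorem 2 is a zero–one law.

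## 2. Continuous time

We use the standard embedding (see [11, 13]), in which a vertex of degree $d$ produces a new leaf at rate $f(d)$. The jump chain of this process $(X_t)$ is $(T_n^S)$. Let $\zeta\le\infty$ be its explosion time and $X_\infty=\bigcup_nT_n^S$. We write $\mathbb E_{S,t}$ for expectation when the process starts from $S$ at time $t\in\mathbb R$.

For a given vertex, $t_i$ denotes the time at which its degree becomes $i$. The gaps $G_i=t_{i+1}-t_i$ are independent and exponential with rates $f(i)$.

A *planted tree* is a rooted tree whose root carries an extra half-edge, counted in its degree. Cutting an edge leaves two planted trees, called *branches*, which evolve independently. We write $\bullet$ and $\bullet\bullet$ for the planted trees with one and two vertices.

Put $a=f(1)$ and $\kappa=\frac12\min(f(1),f(2))$. A planted tree $\rho$ with $n$ vertices has degree sum $2n-1$. So it has at least $(n+1)/2$ vertices of degree at most $2$, including one of degree $1$. Thus
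$$Z(\rho)\ge a+\kappa(n-1).\tag{1}$$

Positive constants $c,C$ may change from line to line. They never depend on the parameter $N$ used below, which is always taken sufficiently large.

**Lemma 3.** *Let $\Psi\ge0$ be a function of the trajectory that is unchanged by relabelling vertices, translating time, and deleting an initial time segment. If $\gamma$ is null and $\mathbb E_S\Psi<\infty$ on its support, then $\sum_S\gamma_S\mathbb E_S\Psi=0$.*

*Proof.* Put $h(T)=\mathbb E_T(\Psi\wedge M)$. The strong Markov property gives $h(S)=\mathbb E\,h(T_n^S)$ for all $n$. Since $h$ is bounded, $\sum\gamma_Sh(S)=0$. Let $M\to\infty$. ∎

## 3. A criterion in the non-explosive case

In this section $\zeta=\infty$ almost surely, and $k\ge3$ is fixed.

### 3.1 Branch tests

Let $g_0,g_1$ be $[0,1]$-valued functions of the trajectory of a planted process, unchanged by relabelling and by deleting an initial segment. They may depend on absolute time. For $\omega\in\{0,1\}$ put
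$$x^\rho_\omega(t)=\mathbb E_{\rho,t}\,g_\omega,\qquad x_\omega=x_\omega^\bullet,\qquad \Gamma(t)=\sum_{n\ge2}\ \max_{|\rho|=n,\ \omega}\frac{x_\omega^\rho(t)}{x_\omega(t)}.$$
We assume:

**(H0)** For some $q<1$, $x^\rho_\omega(0)\le Cq^{|\rho|}$ for all $\rho$. For $t\ge0$, $x_\omega(t)\ge ce^{-Ct}$ and $x_\omega^{\bullet\bullet}(t)\le Cx_\omega(t)$.

**Lemma 4.** *For $t\le0$ we have $x_\omega(t)\asymp e^{at}$ and $\Gamma(t)\le Ce^{\kappa t}$. For all $t$, the function $\psi_\omega(t)=e^{-at}x_\omega(t)$ satisfies $0\le-\psi_\omega'/\psi_\omega\le Ce^{\kappa(t\wedge0)}$.*

*Proof.* Conditioning on the first birth gives $x_\omega'=a(x_\omega-x_\omega^{\bullet\bullet})$. Hence $-\psi'_\omega/\psi_\omega=ax_\omega^{\bullet\bullet}/x_\omega\ge0$, and $x_\omega(t)\ge ce^{at}$ for $t\le0$.

By (1), the size minus one dominates a birth process with rate $a+\kappa j$ in state $j$. The generating function of that process gives, for $t\le 0$ and $|\rho|=n$,
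$$x_\omega^\rho(t)\le C\,\mathbb E_{\rho,t}\,q^{|X_0|}\le C\phi^{a/\kappa}(q\phi)^{n-1},\qquad \phi=\frac{e^{\kappa t}}{1-q+qe^{\kappa t}}\le\min(1,Ce^{\kappa t}).$$
The remaining claims follow from this and (H0). ∎

### 3.2 Hubs

For each $N$ we choose two objects:

* a countable permutation-invariant set $\Omega_N\subset\{0,1\}^{\mathbb N}$ of *markings*;
* an event $\mathcal T_N$ for the sequence $(t_i)$ that is unaffected by changing finitely many terms.

Give $t_1$ Lebesgue measure, give the gaps their usual law, and give $\Omega_N$ counting measure. Weight this product measure by
$$\mathbf 1_{\mathcal T_N}\prod_{i\ge1}x_{\omega_i}(t_i).$$
We assume that the total mass $\mathcal Z_N$ lies in $(0,\infty)$. Let $Q_N$ be the normalized measure and $E_N$ its expectation.

Choose also an index $m=m_N$, and put
$$\mu_i=f(i)+ai,\qquad L_N=\sum_{j<m}\frac1{\mu_j},\qquad r_i=t_i+L_N,\qquad H_N(t)=Q_N(t_k\ge t).$$
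The following hypotheses are to hold as $N\to\infty$, for all fixed $\theta,A,\varepsilon,p>0$.

**(H1)** $L_N\to\infty$ and $E_Ne^{\theta|t_m|}=O(1)$.

**(H2)** $\liminf Q_N(\omega_1=\dots=\omega_k=1)>0$.

**(H3)** $E_N\big(\sum_iH_N(t_i-A)^\varepsilon\big)^p=O(1)$.

**(H4)** $\sup_{t\ge0}\Gamma(t)H_N(t-A)^\varepsilon\to0$.

**Proposition 5.** *Under (H0)–(H4), every null vector on trees of size $k$ is zero.*

The next lemma controls the early births and uses only (H0).

**Lemma 6.** *Let $i\le m$ and $\theta<\min_{j\ge i}\mu_j$, and put $c_\theta=\sup_{j\ge i}j\theta^+/(\mu_j-\theta)$. Then*
$$E_N\big[e^{\theta(t_m-t_i)}\mid t_m\big]\le e^{Cc_\theta(1+t_m^+)}\prod_{j=i}^{m-1}\frac{\mu_j}{\mu_j-\theta}.$$

*Proof.* Condition also on the marks and on the later times. The gaps $(G_j)_{j<m}$ then have density proportional to $\Phi(G)\prod_je^{-\mu_jG_j}$, where $\Phi=\prod_{l<m}\psi_{\omega_l}(t_l)$.

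Put $\tilde G_j=G_j\mu_j/(\mu_j-\theta)$ for $j\ge i$ and $\tilde G_j=G_j$ otherwise. By a change of variables, the conditional expectation equals the product in the statement times the conditional mean of $\Phi(\tilde G)/\Phi(G)$.

For $\theta\le0$ this ratio is at most $1$. For $\theta>0$, each $t_l$ moves back by $\sum_{l\vee i\le j<m}G_j\theta/(\mu_j-\theta)$. Lemma 4 therefore gives the deterministic bound
$$\log\frac{\Phi(\tilde G)}{\Phi(G)}\le Cc_\theta\sum_{j<m}G_je^{\kappa(t_j\wedge0)}\le Cc_\theta\int_{-\infty}^{t_m}e^{\kappa(s\wedge0)}ds\le Cc_\theta(1+t_m^+).\qquad∎$$

With (H1) and $\sum\mu_j^{-2}<\infty$, this gives, for each fixed real $\theta$,
$$E_Ne^{-\theta r_i}\le C_\theta\exp\Big(-\theta\sum_{j<i}\frac1{\mu_j}\Big)\qquad\text{if } i\le m\text{ and }\theta<\min_{j\ge i}\mu_j.\tag{2}$$
In particular, $r_1,\dots,r_k$ are tight, and
$$H_N(t)\le C_\theta e^{-\theta(t+L_N)}\qquad\text{for every }\theta>0.\tag{3}$$
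By (3) and Lemma 4, the supremum in (H4) may be taken over all $t\in\mathbb R$.

### 3.3 The weight of one hub

Suppose that $j$ of the edges at a vertex are designated *pattern edges*. The *score* of the vertex is
$$\mathbf 1_{\mathcal T_N}\sum_\omega\ \prod_{\text{non-pattern edges }e}g_{\omega_e}(\text{branch behind }e).$$
The sum is over markings of its edges that lie in $\Omega_N$ and give mark $1$ to every pattern edge.

Suppose that at time $t$ the vertex has degree $d$, with $1\le d\le k$. Suppose that $j'$ of its edges are pattern edges and the others lead to leaves. The remaining $p=j-j'$ pattern edges are created later, and the $l$-th receives weight $U_l(s)$ if it is created at time $s$. The expected weighted score is
$$V(t)=\mathbb E\Big[\mathbf 1_{\mathcal T_N}\sum_{i_1,\dots,i_p}\sum_\omega\prod_{l\le p}U_l(t_{i_l})\prod_{j'<i\le d}x_{\omega_i}(t)\prod_{\substack{i>d\\ i\notin\{i_l\}}}x_{\omega_i}(t_i)\ \Big|\ t_d=t\Big].$$
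Here the $i_l>d$ are distinct, and $\omega\in\Omega_N$ equals $1$ on $\{1,\dots,j'\}\cup\{i_1,\dots,i_p\}$.

Call a sequence $U=U_N$ of nonnegative functions *$b$-tame* if for each $\theta<b$ there are $C,A,\varepsilon>0$ such that, for large $N$ and all $t$,
$$U(t)\le Ce^{\theta(t+L_N)}H_N(t-A)^\varepsilon .$$
Fixed translations preserve this property.

**Lemma 7.** *If $U_1,\dots,U_p$ are $a$-tame, then $V/(\mathcal Z_Ne^{ajL_N})$ is $b$-tame, where $b=\min_{i\ge d}\mu_i-aj'>0$. If $d=j'=1$, then $b=a$.*

*Proof.* Fix $t_d=t$ and integrate out the earlier times. Since $\psi_\omega$ is nonincreasing,
$$\int\prod_{i<d}f(i)e^{-f(i)G_i}\prod_{i\le d}x_{\omega_i}(t_i)\,dG\ \ge\ c\prod_{i\le d}x_{\omega_i}(t).\tag{4}$$
For $t\le0$, Lemma 4 also gives the reverse inequality with another constant. By (4), for every function $h\ge0$,
$$\int hV\le C\mathcal Z_N\,E_N\Big[\frac{h(t_d)}{x_1(t_d)^{j'}}\prod_{l\le p}\sum_{i>d}\frac{U_l(t_i)}{x_1(t_i)}\Big].\tag{5}$$

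Write $r=s+L_N$. Then $1/x_1(s)\le Ce^{aL_N}e^{-ar+Cr^+}$. For any $\eta>0$, tameness therefore gives $A,\varepsilon$ such that
$$U_l(s)/x_1(s)\le Ce^{aL_N}e^{\eta r^-}H_N(s-A)^\varepsilon .$$
Also $V(t)\le CV(s)$ for $s\in[t-1,t]$, because the vertex and its leaves stay idle during $[s,t]$ with probability at least $c$.

Apply (5) with $h(s)=e^{-\theta(s+L_N)}\mathbf 1_{[t-1,t]}(s)$, and put $J=\sum_iH_N(t_i-A)^\varepsilon$. Since $r_i^-\le r_d^-$ for $i>d$,
$$\frac{e^{-\theta(t+L_N)}V(t)}{\mathcal Z_Ne^{ajL_N}}\le C\,E_N\Big[\mathbf 1_{\{t_k\ge t-1\}}\big(e^{-(\theta+aj'+p\eta)r_d}+e^{Cr_d}\big)J^p\Big].$$
Given $\theta<b$, take $\eta$ small. Hölder's inequality, (2) and (H3) bound the right side by $CH_N(t-1)^{\varepsilon'}$ for some $\varepsilon'>0$.

The claims about $b$ follow from $\mu_i>ai$ and $\mu_1=2a$. ∎

### 3.4 Proof of Proposition 5

Suppose that $\gamma\ne0$ is null. The *core* of a tree is obtained by deleting its leaves. Let $\tau$ be a smallest core among the trees in the support of $\gamma$. For $v\in\tau$ put $j_v=\deg_\tau v$ and $K_v=\mathcal Z_Ne^{aj_vL_N}$.

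**The statistic.** Fix $s\in\mathbb R^\tau$. For an embedding $\varphi:\tau\to X_\infty$, take the edges of $\varphi(\tau)$ as pattern edges. Evaluate the score of each $\varphi(v)$ after adding $s_v$ to all times, and multiply these scores. Let $\Psi_0$ be the sum of this product over all $\varphi$, and let $\Psi$ be the integral of $\Psi_0$ over all time translations. Then $\Psi$ has the invariances required in Lemma 3, and
$$\mathbb E_S\Psi=\int_{\mathbb R}\mathbb E_{S,t}\Psi_0\,dt .$$

Consider a vertex $w$ of the pattern that is born at time $t$ through a pattern edge. Its weight is the expected product of scores, summed over embeddings, of the part of $\tau$ that descends from $w$. By induction using Lemma 7, this weight divided by the corresponding factors $K_v$ is an $a$-tame function of $t$.

Now let $S$ be in the support of $\gamma$. We split the embeddings into two classes.

*Embeddings that miss the seed.* The first pattern vertex to be born, say $\varphi(v)$, attaches to a tree with some number $n\ge k$ of vertices. That whole tree is a non-pattern branch $\rho$ of $\varphi(v)$. Replacing $\rho$ by a leaf costs a factor of at most $\max_\omega x^\rho_\omega/x_\omega$.

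For each $n$, change the integration variable to the birth time of $\varphi(v)$. Summing over $n$, the contribution is at most $\sum_v\int\Gamma V_v$, where $V_v$ is as in Lemma 7 with $d=1$ and $j'=0$. By tameness and (H4), this is $o(\prod K_v)$.

*Embeddings that meet the seed.* Fix the part of $\varphi$ that lands in $S$; there are finitely many choices. If all components of $S\setminus\varphi(\tau)$ are single vertices, the contribution is
$$\int\prod_{v:\,\varphi(v)\in S}V_v(t+s_v)\,dt,$$
with each $V_v$ as in Lemma 7. Each larger component multiplies the integrand by at most a factor $\Gamma(t+s_v)$, and the contribution is then again $o(\prod K_v)$.

If there is no larger component, then $\mathrm{core}(S)\subset\varphi(\tau)$. The minimality of $\tau$ forces $\varphi(\tau)=\mathrm{core}(S)$.

Let $u^N_{v,\ell}(r)=V(r-L_N)/K_v$, where $V$ is taken with $j=j'=j_v$ and $d=j_v+\ell$. All the contributions above are finite, so Lemma 3 yields
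$$\sum_{\boldsymbol\ell}\gamma(\boldsymbol\ell)\int\prod_{v\in\tau}u^N_{v,\ell_v}(r+s_v)\,dr\longrightarrow0.\tag{6}$$
Here $\gamma(\boldsymbol\ell)$ is a positive multiple of $\gamma_S$, where $S$ is obtained from $\tau$ by adding $\ell_v$ leaves at each $v$. We set $\gamma(\boldsymbol\ell)=0$ unless this tree has size $k$ and core $\tau$. These coefficients are not all zero, and they are supported on the single level $|\boldsymbol\ell|:=\sum_v\ell_v=k-|\tau|$.

**The limit.** By Lemma 7, $u^N_{v,\ell}(r)\le Ce^{-c|r|}$ whenever $1\le j_v+\ell\le k$. Put $\nu_{v,\ell}=f(j_v+\ell)+a\ell$. The backward equation reads
$$(u^N_{v,\ell})'=\big(\nu_{v,\ell}+O(\Gamma(r-L_N))\big)u^N_{v,\ell}-f(j_v+\ell)\,u^N_{v,\ell+1},\tag{7}$$
where the error term accounts for births at the $\ell$ leaves. By the Arzelà–Ascoli theorem, the functions with $j_v+\ell<k$ converge along a subsequence to limits $u_{v,\ell}\ge0$. The limits satisfy (7) without the error term, and they make the sum in (6) vanish for every $s$.

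None of the limits is identically zero. Indeed, the reverse of (4) gives
$$Q_N(\omega_1=\dots=\omega_{j_v}=1,\ |r_{j_v+\ell}|\le A)\le C_A\int_{-A}^Au^N_{v,\ell}.$$
For large $A$ the left side is bounded below, by (H2) and tightness. If $|\tau|=1$, then (6) has only one term and we already have a contradiction. So assume $|\tau|\ge2$.

**The polynomial identity.** For small real $z$ let $\hat u(z)=\int e^{zr}u(r)\,dr$. The limit of (7) gives $\hat u_{v,\ell}=P_{v,\ell}\,\hat u_{v,0}$, where
$$P_{v,\ell}(z)=\prod_{i=0}^{\ell-1}\frac{z+\nu_{v,i}}{f(j_v+i)},\qquad \hat u_{v,0}(z)>0 .$$
Take small $z_v$ with $\sum z_v=0$. In the limit of (6), set one $s_v$ to zero, multiply by $e^{\sum z_vs_v}$, and integrate over the other $s_v$. We find that
$$P=\sum_{\boldsymbol\ell}\gamma(\boldsymbol\ell)P_{\boldsymbol\ell},\qquad P_{\boldsymbol\ell}(z)=\prod_vP_{v,\ell_v}(z_v),$$
vanishes on an open subset of the hyperplane $\sum z_v=0$.

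The $P_{\boldsymbol\ell}$ form a basis of the polynomial ring, and $P_{\boldsymbol\ell}$ has leading monomial $z^{\boldsymbol\ell}$. Hence $P\neq0$, and $P=(\sum z_v)\sum b(\boldsymbol\ell)P_{\boldsymbol\ell}$ with $b\ne0$ supported on $|\boldsymbol\ell|<k-|\tau|$. Moreover,
$$\Big(\sum_vz_v\Big)P_{\boldsymbol\ell}=\sum_vf(j_v+\ell_v)P_{\boldsymbol\ell+\mathbf 1_v}-\Big(\sum_v\nu_{v,\ell_v}\Big)P_{\boldsymbol\ell}.$$
Choose $\boldsymbol\ell$ with $b(\boldsymbol\ell)\neq0$ and $|\boldsymbol\ell|$ minimal. Then $\gamma(\boldsymbol\ell)=-b(\boldsymbol\ell)\sum_v\nu_{v,\ell_v}\ne0$, although $|\boldsymbol\ell|<k-|\tau|$. This is a contradiction. ∎

## 4. Proof of Theorem 1(A)

Since $Z(T)\le C|T|$, the process does not explode. Fix $\lambda_0$ with $\limsup f(d)/d<\lambda_0<\lambda$. For large $n$ and $1\le p\le2n$, Minkowski's inequality gives
$$\Big\|\sum_{i>n}e^{-\lambda(t_i-t_n)}\Big\|_p\le\sum_{i>n}\prod_{l=n}^{i-1}\Big(1+\frac{p\lambda}{\lambda_0l}\Big)^{-1/p}\le\sum_{i>n}\exp\Big(-\sum_{l=n}^{i-1}\frac{\lambda}{\lambda_0l+2n\lambda}\Big)\le Cn.\tag{8}$$

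We use the following classical theorem of Nerman [10, Theorem 5.4] and Doney [6]. Consider a non-lattice Crump–Mode–Jagers process with Malthusian parameter $\lambda>0$, and let $\xi(\theta)$ be the sum of $e^{-\theta b}$ over the ages $b$ at which an individual gives birth. Suppose that $\mathbb E\xi(\theta)<\infty$ for some $\theta<\lambda$ and that $\mathbb E[\xi(\lambda)\log^+\xi(\lambda)]<\infty$. Then $e^{-\lambda t}|X_t|$ converges almost surely to a limit that has finite mean and is positive on survival.

Here the first condition holds for $\theta\in(\lambda_0,\lambda)$, and the second follows from (8). So $W=\lim e^{-\lambda t}|X_t|$ is positive and integrable for the planted process started from $\bullet$. The same holds from any $\rho$, since $\rho$ is reached with positive probability.

**The tests.** Take
$$g_0=\mathbf 1_{\{W\le1\}},\qquad g_1=W\mathbf 1_{\{W\le1\}},\qquad \Omega_N=\Big\{\omega:\sum_i\omega_i=N\Big\},\qquad m=\lceil N/2\rceil,$$
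and let $\mathcal T_N$ be the sure event.

Start from $\rho$ at time $t\ge0$. The next children of its vertices of degree at most $2$ contribute independent amounts to $W$. Each amount is $e^{-\lambda t}$ times a positive variable with one of two fixed laws. Thus
$$x^\rho_\omega(t)\le e\,\mathbb E_{\rho,t}e^{-W}\le e\cdot\exp(-c|\rho|e^{-\lambda t}).\tag{9}$$
Arbitrarily large trees can be reached by time $1$, so (9) implies $x_0(0)<1$.

Delaying the start by $t$ multiplies $W$ by $e^{-\lambda t}$. Hence $x_0$ is nondecreasing. Both $x_0$ and $x_1$ are positive for large $t$, and therefore for all $t$. For $t\ge0$,
$$1-x_0(t)\le Ce^{-\lambda t},\qquad x_1(t)\asymp e^{-\lambda t},\qquad x_1^{\bullet\bullet}(t)\le Ce^{-\lambda t}.$$
This proves (H0), and it gives $\Gamma(t)\le Ce^{2\lambda t}$ for $t\ge0$.

Put $w_i=x_1(t_i)/x_0(t_i)$, so that $w_i\le1$ and $w_i\asymp e^{-\lambda t_i^+}$. After summing over marks, the weight defining $Q_N$ is $\mathsf e_N(w_1,w_2,\dots)\prod_ix_0(t_i)$, where $\mathsf e_N$ is the elementary symmetric function.

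**Lower bound on $\mathcal Z_N$.** Mark the first $N$ edges and restrict to $0<t_1<\dots<t_N<1$. By Jensen's inequality and (8), the product over $i>N$ has conditional mean at least $e^{-CN}$. Since $f(i)\le CN$ for $i<N$,
$$\mathcal Z_N\ge\frac{e^{-CN}}{N!}\prod_{i<N}f(i).\tag{10}$$

**Upper bound.** Let $M=\sum_{i>N}e^{-\lambda t_i^+}$. For integers $0\le p\le2N$,
$$\mathbb E\Big[M^p\prod_{i>N}x_0(t_i)\ \Big|\ t_N\Big]\le C^NN^pe^{-\lambda pt_N^+}.\tag{11}$$
For $t_N\ge0$ this follows from (8). For $t_N<0$, condition on the degree $D\ge N$ at time $0$. Then (8) gives the bound $x_0(0)^{D-N}(CD)^p$, which is at most $C^NN^p$.

Next,
$$\mathsf e_N(w_1,w_2,\dots)\le\sum_{p=0}^N\mathsf e_{N-p}(w_1,\dots,w_N)\frac{(CM)^p}{p!}.$$
Apply (11), and use $N^p/p!\le e^N$. The factor $e^{-\lambda pt_N^+}$ is at most the product of $e^{-\lambda t_i^+}$ over the $p$ unmarked indices $i\le N$. So the unnormalized density of $(t_1,\dots,t_N)$ is at most
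$$C^N\prod_{i<N}f(i)\prod_{i\le N}e^{-c|t_i|}\qquad\text{on }\{t_1<\dots<t_N\}.$$
By (11), this remains true if we insert the extra weight $(M/N)^N$. In particular $\mathcal Z_N<\infty$.

If $|t_m|>s$, then at least $N/2$ of $|t_1|,\dots,|t_N|$ exceed $s$. Integrating and dividing by (10), we obtain
$$Q_N(|t_m|>s)\le e^{(C-cs)N},\qquad E_NM^N\le(CN)^N.\tag{12}$$

**The hypotheses.** Since $\mu_j\asymp j$, we have $L_N\asymp\log N$, and (12) gives (H1). Then (3) gives (H4).

For (H3), by (3) it suffices to bound $\sum_i\min(1,e^{-\theta r_i})$ in $L^p(Q_N)$ for one large $\theta$. By (2), the terms with $i\le m$ have norm at most $C_{\theta,p}\,i^{-c\theta}$. For $\theta\ge\lambda$, the remaining terms sum to at most $e^{-\theta L_N}e^{\theta|t_m|}(N+M)$. By (12), this tends to zero in $L^p$ when $\theta$ is large.

For (H2), let $\mathsf e'_n=\mathsf e_n(w_{k+1},w_{k+2},\dots)$. From $w_i\le1$ and $n\mathsf e'_n\le\mathsf e'_1\mathsf e'_{n-1}$ we get
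$$Q_N\big(\omega_1=\dots=\omega_k=1\mid(t_i)\big)\ge\frac{w_1\cdots w_k\,\mathsf e'_{N-k}}{\sum_{l=0}^k\binom kl\mathsf e'_{N-l}}\ge w_1\cdots w_k\Big(1+\frac{\mathsf e'_1}{N-k}\Big)^{-k}.$$
With probability tending to one, $t_k\le0$ and $\mathsf e'_1\le CN$. The right side is then bounded below.

Proposition 5 now proves case (A). ∎

## 5. Proof of Theorem 1(B)

Put $F(n)=\sum_{j<n}1/f(j)$. We use the following elementary properties of $f$, valid for every fixed $K$:
$$f(j)\ge cj,\qquad \sum_{j\ge i}f(j)^{-2}\le \frac C{f(i)},\qquad Z(\rho)\le Cf(|\rho|),\qquad F(n)\to\infty,\qquad F(\lceil K\log n\rceil)=o(F(n)).$$
In particular the process does not explode.

For each vertex define
$$\eta_i=\sum_{j\ge i}\Big(G_j-\frac1{f(j)}\Big),\qquad Y=\lim_{i\to\infty}(t_i-F(i)),$$
so that $t_i=Y+F(i)-\eta_i$. Let $\pi(t)=\mathbb P(\eta_1<-t)$.

For any rates $f_j\ge f(j)$ and any integer $n\ge1$,
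$$\prod_j\frac{e^{n/f_j}}{1+n/f_j}\le\exp\Big(nF(n)+n^2\sum_{j\ge n}f(j)^{-2}\Big)\le e^{n(F(n)+C)}.\tag{13}$$
Chernoff's bound gives $\pi(F(n)+C)\le e^{-n}$ and $\pi(t)\le Ce^{-2t}$. It follows that
$$\pi(cF(n)-A)=O(n^{-K})\qquad\text{for all }c,A,K>0.\tag{14}$$

**The tests.** Let $g_0=g_1$ be the indicator that every vertex of the branch has $Y\ge0$, and write $x=x_0=x_1$. This function is nondecreasing. Take
$$\Omega_N=\{(1,1,\dots)\},\qquad \mathcal T_N=\{0\le Y+F(N)\le1\},\qquad m=N.$$
Then (H2) is trivial. A larger initial degree makes $Y$ stochastically smaller, so
$$x^\rho(t)\le(1-\pi(t))^{|\rho|}.\tag{15}$$

Let $b_n$ be the time that the process from $\bullet$ needs to reach size $n$. It stochastically dominates $c\sum_{j<n}G_j$. For large $n$,
$$\mathbb P\Big(\sum_{j<n}G_j<F(n)/2\Big)\le2\pi(F(n)/2-1),$$
because $\eta_n$ is independent of this sum and $\mathbb P(\eta_n\le1)\ge\frac12$. By (14), $\sum_n\mathbb P(b_n<cF(n))<\infty$ for small $c$. A union bound over the vertices in order of birth now gives, for $t\ge0$,
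$$1-x(t)\le\sum_n\Big(\mathbb P(b_n<cF(n))\,\pi(t)+\sqrt{\pi(t)\,\pi(cF(n))}\Big)\le C\sqrt{\pi(t)}.\tag{16}$$
So $x$ is positive for large $t$, and hence everywhere. With (15), this proves (H0).

By (14) and (16), $\sum_i(1-x(t_i))<\infty$ almost surely. Before weighting, $Y$ has Lebesgue measure and is independent of the gaps. Therefore $0<\mathcal Z_N\le1$.

Finally, $x'=a(x-x^{\bullet\bullet})$, and $1-x^{\bullet\bullet}(t)\le C(1-x(t-1))$ by the Markov property. Hence
$$0\le x'(t)/x(t)\le Ce^{-t^+}.\tag{17}$$

**Locating $t_N$.** Condition on $Y$. The weight $\prod_ix(t_i)$ is nonincreasing in every gap. Harris's inequality for product measures gives
$$E_Ne^{\theta\eta_i}\le\mathbb Ee^{\theta\eta_i}\le e^{C\theta^2/i}\qquad(0\le\theta\le ci).\tag{18}$$
In the other direction, we claim that for all $\theta\ge0$,
$$E_Ne^{-\theta\eta_N}\le e^{C\theta}\prod_{j\ge N}\frac{e^{\theta/f(j)}}{1+\theta/f(j)}.\tag{19}$$

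Still conditioning on $Y$, let $E^\theta$ denote expectation under $Q_N$ tilted by $e^{-\theta\eta_N}$. For $j\ge N$, integration by parts in $G_j$ gives
$$(f(j)+\theta)E^\theta G_j=1-E^\theta\Big[G_j\sum_{i\le j}\frac{x'}{x}(t_i)\Big].$$
Use (17). The function $G_j\sum_{i\le j}e^{-t_i^+}$ is nondecreasing in the gaps, while the density of the tilted law is nonincreasing. By the Harris and Cauchy–Schwarz inequalities, the last expectation is at most
$$\frac C{f(j)}\sum_{i\le j}\min\big(1,e^{F(N)-F(i)}\big).$$
Divide this by $f(j)$ and sum over $j\ge N$. The result is at most
$$\frac{CN}{f(N)}+C\sum_{i>N}\frac{e^{F(N)-F(i)}}{f(i)}\le C.$$
Therefore
$$E^\theta[-\eta_N]\le C+\sum_{j\ge N}\Big(\frac1{f(j)}-\frac1{f(j)+\theta}\Big).$$
The left side is the derivative in $\theta$ of $\log E_N[e^{-\theta\eta_N}\mid Y]$, so integration proves (19).

Since $t_N+\eta_N\in[0,1]$, (18) and (19) give $E_Ne^{\theta|t_N|}\le2e^{C\theta}$ for $0\le\theta\le cN$. Also $\mu_j\asymp f(j)$, so $L_N\to\infty$. This proves (H1).

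**Two tail bounds.** Lemma 6 with $\theta=-n$, together with (19) and (13), gives $E_Ne^{nr_k}\le e^{n(F(n)+C)}$. Hence
$$Q_N(r_k\ge F(n)+C)\le e^{-n}\qquad(n\ge1).\tag{20}$$
We also have
$$Q_N(r_i\le cF(i)-C)\le Ce^{-ci}\qquad(i\ge1).\tag{21}$$
For $i\ge N$ this follows from $r_i\ge cF(i)-\eta_i$ and (18). For $i<N$, apply Lemma 6 with $\theta=c'i$, where $c'$ is small. Then $c_\theta\le C\theta$, so
$$E_Ne^{-\theta r_i}\le2\exp\Big(C\theta-\theta\sum_{j<i}1/\mu_j\Big),$$
and (21) follows from Markov's inequality.

**The remaining hypotheses.** Fix $K$. Outside the event in (21), the bound (20) with $n=\lceil K\log i\rceil$ gives $H_N(t_i-A)\le i^{-K}$ for all large $i$, uniformly in $N$. Minkowski's inequality then gives (H3).

For (H4), choose $A_0$ such that $\mathbb P(\eta_n<A_0-1)\ge\frac12$ for all $n$. Given $t\ge0$, let $n$ be least with $F(n)\ge t+A_0$. Comparison with gaps of rates $cj$ gives
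$$\pi(t)\ge\tfrac12\,\mathbb P\Big(\sum_{j<n}G_j\le1\Big)\ge\tfrac12(1-e^{-c})^{n-1}.$$
So $\Gamma(t)\le Ce^{Cn}$ by (15).

On the other hand, $F(Kn)\le t+C_K$ for every integer $K$. Since $L_N\to\infty$, (20) gives $H_N(t-A)\le e^{-Kn}$ for all $t\ge0$ once $N$ is large. As $K$ is arbitrary, (H4) follows.

Proposition 5 proves case (B). ∎

## 6. Proof of Theorem 1(C)

Let $R_d=\sum_{j\ge d}1/f(j)$, and choose an integer $K$ with $\sum_dR_d^K<\infty$.

Start the planted process from $\bullet$. With positive probability, the root reaches infinite degree while each of its branches has at most $K$ vertices (compare [11]). Indeed, the child born at $t_i$ has time $u_i=\sum_{j\ge i}G_j$ to grow. Given the root's gaps, the branches exceed size $K$ independently, with probabilities that are less than $1$ and at most $Cu_i^K$. These are almost surely summable, because $\mathbb Eu_i^K\le K!\,R_i^K$. Let $\mathsf G\ne0$ be the law of the explosion time restricted to this event.

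For a planted tree $\sigma$ with $|\sigma|>K$, let $\mathcal E_\sigma$ be the following event: $X_\infty$ has a vertex $o$ of infinite degree, one branch at $o$ is isomorphic to $\sigma$, and all other branches at $o$ have at most $K$ vertices. Suppose that $\gamma\neq0$ is null. By Lemma 3,
$$\sum_S\gamma_S\,\mathbb P_S(\mathcal E_\sigma)=0.\tag{22}$$

Put $b=f(2)$ and $z_\ell=a+(\ell-1)b$. Integrating over the birth times shows that a planted path with $\ell$ vertices has become a planted path with $n$ vertices after time $t$ with probability
$$p_{\ell,n}(t)=e^{-z_\ell t}\,\frac{\big(\frac ab(1-e^{-bt})\big)^{n-\ell}}{(n-\ell)!}.$$

**Choice of $\sigma$.** Let $S_0$ be a tree in the support of $\gamma$ with the least number $r$ of leaves. Put $k=|S_0|$ and $Z_*=Z(S_0)$.

Assume first that $r\ge3$. A *leg* is a maximal path that contains a leaf and consists of vertices of degree at most $2$. The rest of the tree is the *trunk*. Let $T(n_1,\dots,n_r)$ be $S_0$ with its legs resized to $n_i\ge1$ vertices.

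A tree has $2+\sum_v(\deg v-2)^+$ leaves. So every subtree of $T(n_1,\dots,n_r)$ with at least $r$ leaves is $T(\boldsymbol\ell)$ for some $1\le\ell_i\le n_i$. If this subtree has $k$ vertices, then $\sum\ell_i$ is fixed and $Z(T(\boldsymbol\ell))=Z_*$.

Fix an integer $m>\max\big(k,\,K,\,r+(z_k+Z_*)/b\big)$ and positive integers $y_2,\dots,y_r$. Put $n_i=Ny_i$, and let $\sigma$ be $T(m,n_2,\dots,n_r)$, planted at the tip of its first leg. Set
$$D_N=\prod_{i\ge2}\frac{(a/b)^{n_i}}{n_i!}.$$

**Seeds lying inside the large branch.** The probability of this part of $\mathcal E_\sigma$, multiplied by $|\mathrm{Aut}\,\sigma|\le r!$, is a sum over embeddings of $S$ in $\sigma$. An embedding with image $T(\boldsymbol\ell)$ contributes
$$I_{\boldsymbol\ell}=\int_0^\infty A_{\ell_1}(t)\,e^{-Z_0t}\prod_{i\ge2}p_{\ell_i,n_i}(t)\,dt.$$
Here $Z_0$ is the total rate of the trunk. The function $A_\ell(t)$ is the density for a leg of length $\ell$ to grow to length $m$ and produce $o$, which then explodes as required at time $t$. Explicitly,
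$$A_{m+1}(ds)=e^{-mbs}\,\mathsf G(ds),\qquad A_\ell(t)=a\int_0^te^{-z_\ell(t-s)}A_{\ell+1}(ds).$$
The $z_\ell$ are strictly increasing and $mb>z_k$. So for $\ell\le k$, the function $e^{z_\ell t}A_\ell(t)$ increases to a limit in $(0,\infty)$.

For $z>0$, the beta integral $\int_0^\infty e^{-zt}(1-e^{-bt})^ndt$ is asymptotic to a constant times $n^{-z/b}$, and its mass escapes to $t=\infty$. Hence
$$I_{\boldsymbol\ell}\sim C_{\ell_1}D_N\Big(N\sum_{i\ge2} y_i\Big)^{-Z_*/b}\prod_{i\ge2}(Ny_i)^{\ell_i},\qquad C_{\ell_1}>0.\tag{23}$$

In the signed sum over seeds, the highest power of $N$ comes from those $\boldsymbol\ell$ with $\gamma_{T(\boldsymbol\ell)}\ne0$ whose $\ell_1$ is minimal. Its coefficient is a positive multiple of
$$\sum_{\boldsymbol\ell}\gamma_{T(\boldsymbol\ell)}\,|\mathrm{Aut}\,T(\boldsymbol\ell)|\prod_{i\ge2}y_i^{\ell_i},$$
summed over these $\boldsymbol\ell$. This is a nonzero polynomial, and we choose $y$ where it does not vanish. Then this part of (22) has absolute value at least $cD_NN^{-Z_*/b}$.

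If $r=2$, let $T(n_1,n_2)$ be the path with $n_1+n_2$ vertices, with empty trunk. Only the path $S_0$ embeds in $\sigma$, so all terms have the same sign. The term with image $T(1,k-1)$ satisfies (23) and gives the same lower bound.

**Seeds not lying inside the large branch.** Since $m>k$, the large branch then starts as a planted path with $j<k$ vertices, either in the seed or at a later birth. It evolves independently of the side containing $o$. So this part of $\mathbb P_S(\mathcal E_\sigma)$ has the form
$$\sum_{j<k}\int p_{j,\sigma}(t)\,M_j(dt).$$
Here $p_{j,\sigma}(t)$ is the probability that the path has become $\sigma$ after time $t$, and the measures $M_j$ do not depend on $\sigma$. The same formula with the planted path on $m$ vertices in place of $\sigma$ shows that $\sum_j\int p_{j,m}\,dM_j\le1$. It therefore suffices to bound $p_{j,\sigma}/p_{j,m}$.

Let $\sigma'$ be $\sigma$ without its first leg. Then
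$$p_{j,\sigma}(t)=\int_0^tp_{j,m}(t-s)\,ae^{-mbs}\,p_{1,\sigma'}(s)\,ds,\qquad p_{j,m}(t-s)\le e^{z_ks}p_{j,m}(t).$$
The trunk and the first vertices of the other legs have boundedly many possible genealogies. Given their birth times, those legs evolve independently. Thus
$$p_{1,\sigma'}(s)\le C\prod_{i\ge2}\sup_{s'\le s}p_{1,n_i}(s')\le CD_NN^r(1-e^{-bs})^{N-1}.$$
It follows that
$$\sup_t\frac{p_{j,\sigma}(t)}{p_{j,m}(t)}\le CD_NN^{r-m+z_k/b}=o\big(D_NN^{-Z_*/b}\big).$$
For large $N$ this contradicts (22). The proof of Theorem 1 is complete. ∎

## 7. Proof of Theorem 2

The first lemma is known under related hypotheses [7, 8]. We prove it by a first-moment argument in the spirit of [7, 8, 11].

**Lemma 8.** *Almost surely, $X_\infty$ has a vertex of infinite degree all of whose branches are finite.*

*Proof.* Let all clocks continue beyond $\zeta$. Write $b_v$ for the birth time of $v$ and $\zeta_v=\lim_it_i(v)<\infty$. Then $\zeta\le\zeta_v$ for every $v$.

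The child born at time $t_D(v)$ is said to have *rank* $D$. A vertex is *$D$-modest* if all ranks on its line of descent from the seed are at most $D$. For large $D$, $\theta\ge D^{1/4}$ and $d\le|S|$,
$$\sum_{i=d+1}^D\ \prod_{j=d}^{i-1}\frac{f(j)}{f(j)+\theta}\le\frac C\theta+\frac{CD}{\theta^5}\le\frac12.\tag{24}$$
Summing over generations, the expected number of $D$-modest vertices born by time $t$ is at most $2|S|\exp(tD^{1/4})$.

Put $\varepsilon_D=2\sum_{j\ge D}1/f(j)+D^{-1/24}$, so that $\varepsilon_D\to0$. Call a pair $(v,D)$ *bad* if one of the following holds:

* $\zeta_v-t_D(v)\ge\varepsilon_D$;
* $\zeta_w<\zeta_v$ for some $w$ that equals the rank-$D$ child of $v$ or descends from it through ranks at most $D$.

Apply Chernoff's bound with $\theta=D^{1/3}$. The first event has probability at most $\exp(-D^{7/24})$. By (24), the second has probability at most
$$2\prod_{j<D}\frac{f(j)}{f(j)+\theta}\prod_{j\ge D}\Big(1-\frac{\theta^2}{f(j)^2}\Big)^{-1}\le\exp\big(-D^{1/3-o(1)}\big).$$
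Both events are independent of $b_v$. By the Borel–Cantelli lemma, almost surely, for all large $D$ there is no bad pair $(v,D)$ with $v$ $D$-modest and born before $\zeta$.

Suppose that $X_\infty$ is locally finite. Then $\zeta_v>\zeta$ for all $v$, and $X_\infty$ contains an infinite line of descent. Its ranks are unbounded, since only finitely many $D$-modest vertices are born in finite time. Let $D_1<D_2<\cdots$ be the record ranks along this line, and let $v_n$ be the parent of the $n$-th record vertex.

For large $n$ the pair $(v_n,D_n)$ is not bad. Hence
$$\zeta<\zeta_{v_n}\le\zeta+\varepsilon_{D_n}\qquad\text{and}\qquad\zeta_{v_{n+1}}\ge\zeta_{v_n},$$
which is impossible.

So $\zeta=\zeta_o$ for some vertex $o$. Given the birth times of $o$ and its children, the explosion time of each branch at $o$ has no atom. Hence almost surely every branch is finite at time $\zeta$. ∎

Call a function $h$ on finite trees *harmonic* if $h(T)=\mathbb E\,h(T^T_{|T|+1})$ for all $T$. It suffices to show that bounded harmonic functions are constant. Indeed, let the set $B_n$ attain the total variation distance between $T_n^S$ and $T_n^{S'}$. A pointwise subsequential limit $h$ of the functions $T\mapsto\mathbb P(T_n^T\in B_n)$ is bounded and harmonic, and $|h(S)-h(S')|=\delta_f(S,S')$.

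Fix a bounded harmonic function $h$.

**A reference model.** Let $u_i=\sum_{j\ge i}G_j$. Build a process $(X^*_t)_{t<0}$ from one central vertex, whose $i$-th branch is born at time $-u_i$. Given $u$, the branches are independent planted processes conditioned to be finite at time $0$. Let $\sigma_i$ be the final shape of the $i$-th branch, and put
$$\Phi=\limsup_{t\uparrow0}h(X_t^*).$$
For every $D$, the variable $\Phi$ depends on the first $D$ branches only through the multiset $\{\sigma_1,\dots,\sigma_D\}$.

Almost surely $u_i\ge\sum_{i\le j<2i}G_j\ge i^{-o(1)}$. Also $\mathbb P(\sigma_i=\sigma\mid u)\ge c_\sigma u_i^{|\sigma|-1}$ when $u_i\le1$. So for all finite planted trees $\sigma\ne\sigma'$,
$$\sum_ip_i=\infty,\qquad\text{where } p_i=\min\big(\mathbb P(\sigma_i=\sigma\mid u),\ \mathbb P(\sigma_i=\sigma'\mid u)\big).$$

We claim that, given $u$, the law of $\Phi$ is the same for every prescription of the first $D$ branches. The argument is the standard coupling behind zero–one laws for exchangeable events (compare [1]).

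It suffices to change one prescribed shape from $\sigma$ to $\sigma'$. Independently declare each $i>D$ *free* with probability $2p_i$. A free branch takes the final shape $\sigma$ or $\sigma'$ according to a fair coin, and any other branch is drawn from the residual law. In the two copies, use the same free indices and the same non-free branches. Use independent coins until the two multisets of final shapes agree, and identical branches afterwards.

The difference between the numbers of copies of $\sigma$ is a lazy simple random walk, and there are infinitely many free indices. So agreement occurs almost surely, and the two values of $\Phi$ coincide. This proves the claim.

Given $u$, the variable $\Phi$ is thus independent of the first $D$ branches for every $D$. It is therefore almost surely equal to a constant $\Phi(u)$, whichever finitely many final shapes are prescribed. Prescribing the first $D$ shapes shows that $\Phi(u)$ depends only on $(G_j)_{j>D}$. By Kolmogorov's zero–one law, it is a deterministic constant $\Phi_0$.

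**Return to the tree.** Start from any seed $S$. Fix a potential vertex $o$, and let $d$ be its initial degree. Consider the event that $o$ is the vertex given by Lemma 8, and translate time so that $\zeta_o=0$.

On this event, the first $d$ branches at $o$ have some finite final shapes. The joint law of the other branches and their birth times, restricted to this event, is absolutely continuous with respect to their law in the reference model. There are only countably many possibilities for the first $d$ shapes, so $h(T_n^S)$ has limit superior $\Phi_0$ almost surely on this event.

There are countably many potential vertices $o$. By Lemma 8, the bounded martingale $h(T_n^S)$ therefore converges almost surely to $\Phi_0$. Hence $h(S)=\Phi_0$ for every $S$, which proves Theorem 2. ∎
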